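# Finite-time Lyapunov spectra of non-commuting random matrices: a trace formula and its sharp asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an exact formula for the joint density of all eigenvalues, real and complex, of a product of $p$ independent real $d\times d$ random matrices. Neither commutativity nor isotropy is assumed. For large $p$ the formula reduces to a single expression, with relative error $O(1/p)$ in the large deviation range and with no undetermined amplitude. It gives the sharp asymptotics of the probability of non-real eigenvalues, and the distribution of the finite-time Lyapunov exponent for the random Hénon and Ikeda stability matrices.

---

The spread of the finite-time Lyapunov exponents (LE) shows how unevenly a chaotic system stretches its phase space, and products of independent random matrices are the simplest model for it. Diakonos, Pingel and Schmelcher [1] defined the LE through the eigenvalues of a product of $p$ stability matrices. In the distribution of the largest LE they distinguished an exponential left tail, a Gaussian maximum and an algebraic right edge. Their analytical results cover two models which reduce to products of random numbers, while the Hénon and Ikeda matrices were treated numerically.

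For general products much is now known about norms and matrix elements. There is a large deviation principle for the singular values [2]. There are sharp large deviation asymptotics for matrix elements, which on the lower side hold close to the mean [3], and local limit theorems for norms [4]. For the eigenvalues one has central limit theorems and exponential bounds [5], and a large deviation principle in groups of rank one [6]. Their joint density, however, has to our knowledge been determined only for isotropic ensembles, above all Gaussian ones [7,8]. For other distributions of the entries, the speed at which the spectrum of a long product becomes real [9] has been explored mainly by simulation [10].

This letter determines the joint density without any invariance assumption. We first obtain it exactly for finite $p$, and then extract its asymptotic form including the prefactor, uniformly up to collisions of eigenvalues and into the complex plane. Several tools are borrowed. Transfer operators in the principal series go back to Tutubalin and Bougerol [11], and the reflection symmetry of generalized LE is known [12]. We also use the Fourier inversion of orbital integrals [13], rederived below in the form needed, and the majorization principle of Herz [14].

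Let $M_1,M_2,\dots$ be independent copies of a random matrix $M\in G=GL(d,\mathbb R)$, $d\ge2$, and put $M^{(p)}=M_p\cdots M_1$. We write
$$\det(z-M^{(p)})=z^d+c_1z^{d-1}+\dots+c_d=\prod_i(z-z_i),\qquad \ell_i=\ln|z_i| ,$$
so that $\lambda=\ell/p$ is the vector of finite-time LE. Let $q_p(c)$ be the Lebesgue density of the coefficients, and $f_p$ the density of $M^{(p)}$ with respect to the Haar measure $|\det g|^{-d}\prod dg_{ij}$. We assume (Ia) or (Ib), together with (II).

**(Ia)** $M$ and $M^{-1}$ are bounded, and $f_m$ exists and is bounded for some $m$. We put $\mathcal D=\mathbb R^d$.

**(Ib)** $M$ has a bounded Lebesgue density which decays faster than any power of $\|M\|$. We put $m=1$ and $\mathcal D=\{\nu:\ \nu_i>-(d+1)/2\text{ for all }i\}$.

**(II)** Some $f_N$ is bounded away from zero near a positive multiple of the unit matrix.

Condition (Ia) allows $M$ itself to be confined to a curve, as for the Hénon map. Conditions (Ib) and (II) hold for independent entries whose density is bounded, rapidly decaying and bounded below near zero.

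Set $\varsigma=2$ if the sign of $\det M$ is not random, and $\varsigma=1$ otherwise. For $\varsigma=2$ we consider only polynomials with the attainable sign of $c_d$. With the Gram–Schmidt decomposition $M^{(p)}=QR$ we define the generalized LE
$$L(\nu)=\lim_{p\to\infty}\frac1p\ln\Big\langle\prod_iR_{ii}^{\,\nu_i-\eta_i}\Big\rangle,\qquad \eta_i=\frac{d+1}2-i . \tag{1}$$

Our main result is the following. *On $\mathcal D$ the function $L$ is analytic and invariant under permutations of the $\nu_i$, and its Hessian $L''$ is positive definite. For $\lambda=\nabla L(\nu)$ put $J(\lambda)=\nu\cdot\lambda-L(\nu)$. Then for every polynomial with simple roots and exponents $\lambda$,*
$$q_p(c)=\frac{\varsigma\,2^{-d}}{|c_d|^{(d+1)/2}}\;\frac{e^{-pJ(\lambda)}}{(2\pi p)^{d/2}\sqrt{\det L''(\nu)}}\;\big[1+O(1/p)\big]. \tag{2}$$
*The error is uniform for $\nu$ in compact subsets of $\mathcal D$, whatever the number of real roots, their signs, the phases of the complex roots and the distances between the roots.*

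Many maps have a constant Jacobian, which can be scaled to $\pm1$. *If $\det M$ is a constant $\pm1$, and (Ia), (II) hold relative to the Haar measure of the group $|\det g|=1$, then the density of $(c_1,\dots,c_{d-1})$ is*
$$q_p(c)=\frac{2^{1-d}\,e^{-pJ(\lambda)}}{(2\pi p)^{(d-1)/2}\sqrt{\det L''_{d-1}(\nu)}}\;\big[1+O(1/p)\big], \tag{3}$$
*with the same uniformity. Here $L''_{d-1}$ is the Hessian in $\nu_1,\dots,\nu_{d-1}$.*

The third result concerns complex eigenvalues. Order the eigenvalues by decreasing modulus, and let $S\subset\{1,\dots,d-1\}$ contain no neighbouring indices. Let $P_S$ be the probability that the non-real eigenvalues are exactly conjugate pairs in the positions $(j,j+1)$, $j\in S$. Let $\eta^S$ arise from $\eta$ by replacing $\eta_j$ and $\eta_{j+1}$ with their mean for each $j\in S$. *In both settings*
$$P_S\sim e^{pL(\eta^S)}\prod_{j\in S}\sqrt{\frac{2}{\pi p\gamma_j}},\qquad \gamma_j=(\partial_j-\partial_{j+1})^2L(\eta^S). \tag{4}$$
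*The only exception is $d=2|S|$ with $\varsigma=2$, where the right side is multiplied by $2$ if $\det M^{(p)}>0$ and by $0$ otherwise. Conditioned on this event, the phases $\theta_j\in(0,\pi)$ of the pairs become independent with density $\frac12\sin\theta$.*

To derive these results we replace the scalar Fourier transform of [1] by the Fourier transform on $G$. The facts from representation theory which we use can be found in [15]. Split $1,\dots,d$ into consecutive blocks $\alpha$ of size $d_\alpha\in\{1,2\}$, and attach to each block a unitary representation $\sigma_\alpha$ of $GL(d_\alpha,\mathbb R)$.

For size one this is a character $\chi_{\epsilon,t}(z)=(\operatorname{sgn}z)^\epsilon|z|^{it}$ with $\epsilon\in\{0,1\}$, $t\in\mathbb R$, and we put $\Xi=\chi_{\epsilon,t}$. For size two it is either the principal series induced from $\chi=\chi_{\epsilon,t}$ and $\chi'=\chi_{\epsilon',t'}$, or the discrete series with labels $n\ge1$, $t\in\mathbb R$. Multiplied by $|z-z'|/|zz'|^{1/2}$, the characters of these representations are the following bounded functions $\Xi$ of the two eigenvalues:
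$$\begin{array}{l|c|c}
z,z'&\text{principal}&\text{discrete}\\\hline
e^{u\pm i\theta},\ 0<\theta<\pi&0&-2e^{2itu}\sin n\theta\\
\omega e^{u\pm h},\ \omega=\pm1,\ h>0&\chi(z)\chi'(z')+\chi(z')\chi'(z)&2\omega^{n+1}e^{2itu}e^{-nh}\\
\text{real, opposite signs}&\chi(z)\chi'(z')+\chi(z')\chi'(z)&0
\end{array}\tag{5}$$
The symbol $\int d\sigma$ denotes integration over all $t,t'$ and summation over all discrete labels and both series.

Let $\nu\in\mathcal D$ be constant on the blocks. Let $\pi_{\sigma,\nu}$ be obtained by normalized induction from the representation $\bigotimes_\alpha\sigma_\alpha|\det|^{\nu_\alpha}$ of the block upper triangular group. It acts by left translation on functions on $G$, with the $L^2$ norm of their restriction to $O(d)$. Its character at a matrix with simple spectrum is
$$\frac1V\sum e^{\nu\cdot\ell}\prod_\alpha\Xi_{\sigma_\alpha},\qquad V=\prod_{i<j}\frac{|z_i-z_j|}{|z_iz_j|^{1/2}} .$$
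The sum runs over the distributions of the eigenvalues among the blocks which keep conjugate pairs together. The function $1/V$ is locally integrable on $G$. A block carrying a principal series can be split into two blocks of size one without changing $\pi_{\sigma,\nu}$, and we do so in all estimates.

Our transfer operators are $A_{\sigma,\nu}=\langle\pi_{\sigma,\nu}(M)\rangle$, so that $A^p_{\sigma,\nu}=\langle\pi_{\sigma,\nu}(M^{(p)})\rangle$. If all blocks have size one and all $\epsilon_i=0$, we write $T_{\nu+it}$ instead. We begin with case (Ia) and establish three properties.

(i) *Domination.* A discrete series is square integrable modulo the centre. It is therefore contained in the representation induced from a character of the positive scalars $Z_+$. By induction in stages, $\pi_{\sigma,\nu}$ acts on a space of vector valued functions with
$$\phi(gr)=\prod_i|r_{ii}|^{-\nu_i-\eta_i}\,\tau(r)^{-1}\phi(g)\qquad(r\text{ upper triangular}),$$
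where $\tau$ is unitary. It is a tensor product of the characters $\chi_{\epsilon,t}$ and, for each discrete block, of a representation by translations on $L^2(B_2/Z_+)$, with $B_2$ the triangular $2\times2$ group. Such a factor has no nonzero vector fixed by the unipotent matrices, since these form a closed noncompact subgroup. The modulus $|\phi|$ belongs to the space of $T_\nu$, and $A_{\sigma,\nu}\phi(g)=\langle\phi(M^{-1}g)\rangle$. Hence
$$|A_{\sigma,\nu}\phi|\le T_\nu|\phi| . \tag{6}$$

(ii) *Square integrability.* For $f$ bounded and of compact support, $\pi_{\sigma,\nu}(f)=\int f(g)\pi_{\sigma,\nu}(g)\,dg$ is an integral operator on $O(d)$. Up to a constant its kernel is $\int\Phi_{k,k'}(l)\sigma(l)\,dl$, with
$$\Phi_{k,k'}(l)=\prod_\alpha|\det l_\alpha|^{\nu_\alpha+\eta_\alpha}\int f(k\,l\,U\,k'^{-1})\,dU . \tag{7}$$
Here $l$ is block diagonal, $U$ is block upper triangular with unit diagonal blocks, and $\eta_\alpha$ is the mean of $\eta$ on the block. The Plancherel density is constant for the characters and proportional to $n$ for the discrete series. Plancherel's theorem for the block diagonal group thus bounds the Hilbert–Schmidt norms:
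$$\int\|\pi_{\sigma,\nu}(f)\|_{HS}^2\,d\sigma\le C\int\|\Phi_{k,k'}\|_2^2\,dk\,dk' . \tag{8}$$
For supports in a fixed compact set, the right side is at most $C\|f\|_2^2$ by the Cauchy–Schwarz inequality. By Schur orthogonality a bound of this form also holds for each single $\sigma$. In particular $A^m_{\sigma,\nu}$ is compact, and $\int|\operatorname{Tr}A^p_{\sigma,\nu}|\,d\sigma<\infty$ for $p\ge2m$.

(iii) *Continuity.* The parameters $t$ and $\nu$ enter $\pi_{\sigma,\nu}(M)$ only through factors $|\det l_\alpha|^{\nu_\alpha+it_\alpha}$ with $l$ in a compact set. So for $\nu$ in a compact set, $A_{\sigma,\nu}$ is uniformly norm continuous in $(t,\nu)$, uniformly in the discrete labels. Moreover $T_{\nu+it}$ is analytic.

We can now compute the density. Put $F_p=|c_d|^{(d+1)/2}q_p$. Let $d\mu$ be the product of the measures $dz/|z|$ for real roots and $2\,du\,d\theta$ for pairs $e^{u\pm i\theta}$. The Jacobian from roots to coefficients is the Vandermonde determinant, which gives
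$$q_p\,dc=F_p\,V\,d\mu . \tag{9}$$
For $p\ge2m$ the trace of $A^p_{\sigma,\nu}$ is the integral of the character against $f_p$. This is standard for smooth functions, and it extends to $f_p=f_m*f_{p-m}$ by approximating both factors in $L^2$, using (ii) and the local integrability of $1/V$. The factor $V$ now cancels:
$$\operatorname{Tr}A_{\sigma,\nu}^p=\int F_p\,e^{\nu\cdot\ell}\prod_\alpha\Xi_{\sigma_\alpha}\,d\mu . \tag{10}$$
In this integral each block runs independently over its real root or its unordered pair of roots.

Given a polynomial, choose one block of size one for each real root and one block of size two for each conjugate pair. The inverse of (10) is the *exact formula*
$$F_p=e^{-\nu\cdot\ell}\int\operatorname{Tr}A^p_{\sigma,\nu}\prod_\alpha W_\alpha\,d\sigma\qquad(p\ge2m). \tag{11}$$
With $y=t-t'$, the bounded weights are
$$W=\begin{cases}
\dfrac1{4\pi}\,\overline{\chi_{\epsilon,t}(z)}&\text{real root }z,\\[2mm]
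\dfrac{e^{-i(t+t')u}}{(4\pi)^2}\,\dfrac{\sinh y(\pi-\theta)+(-1)^{\epsilon+\epsilon'}\sinh y\theta}{\sinh \pi y}&\text{pair, principal series},\\[2mm]
-\dfrac{1}{2\pi^2}\,e^{-2itu}\sin n\theta&\text{pair, discrete series}.
\end{cases}\tag{12}$$

To prove (11), let $\psi=\sum_n\psi_n(u)\sin n\theta$ be smooth with compact support in the non-real pairs, and zero on the real pairs. Its transform $\hat\psi(\sigma)=\int\psi W\,d\mu$ decays rapidly in all parameters. We claim that $\int\hat\psi(\sigma)\,\Xi_\sigma\,d\sigma=\psi$ at every pair of distinct eigenvalues.

By Fourier inversion in $u$, the discrete series contributes $\psi$ on the non-real pairs, and $-\sum_n\omega^{n+1}\psi_n(u)e^{-nh}$ at $\omega e^{u\pm h}$. The principal series contributes nothing on the non-real pairs. After the sum over $\epsilon,\epsilon'$ it also contributes nothing on real pairs of opposite sign. At $\omega e^{u\pm h}$ it cancels the unwanted term, because
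$$\int_{-\infty}^\infty\frac{\sinh y(\pi-\theta)}{\sinh\pi y}\cos yh\,dy=\frac{\sin\theta}{\cosh h-\cos\theta}=2\sum_{n\ge1}e^{-nh}\sin n\theta .$$
This identity is used as it stands for $\omega=1$, and with $\theta\to\pi-\theta$ for $\omega=-1$. For a block of size one the corresponding claim is Mellin inversion.

Now multiply (10) by one such $\hat\psi$ for each block and integrate over $\sigma$. All integrals converge absolutely, so the two sides of (11) agree against every product test function. This proves (11) almost everywhere. Its right side is continuous at polynomials with simple nonzero roots, and it is the version of the density meant in (2).

Case (Ib) follows by truncation. Take the off-diagonal blocks of $lU$ as integration variables in (7), with $f=f_1$. For every $K$ this gives
$$\Phi_{k,k'}(l)\le C_K(1+\|l\|)^{-K}\prod_\alpha|\det l_\alpha|^{\nu_\alpha+(d+d_\alpha)/2}.$$
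For $\nu\in\mathcal D$ this majorant is square integrable for the Haar measure, and it is integrable if all blocks have size one. Restrict the law of $M$ to $\|M\|,\|M^{-1}\|\le r$. The derivation above applies, since it used neither (II) nor the normalization of the law.

As $r\to\infty$, dominated convergence shows that the truncated $T_\nu$ converge in Hilbert–Schmidt norm, locally uniformly in $\nu$. By (6), applied to differences of truncations, the $A_{\sigma,\nu}$ converge in operator norm, uniformly in $\sigma$. By (8) they also converge in the norm on its left side. The truncated densities increase to $q_p$. Hence (6), the finiteness of (8), the compactness of $A_{\sigma,\nu}$, property (iii) and formula (11) all carry over.

Let us turn to the spectra of the transfer operators, starting with $T_\nu$. A neighbourhood of the unit matrix generates all matrices of positive determinant. By (II), a suitable $f_N$ is therefore bounded below on a positive multiple of any prescribed compact set of such matrices. By (7) the kernel of $T^N_{\nu+it}$ has the form
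$$\int e^{it\cdot\ell}\,\Psi_{k,k'}(\ell)\,d\ell .$$
Here $\Psi\ge0$ has a bounded integral and is bounded below on a fixed cube, uniformly in $k,k'$.

The Perron–Frobenius theorem for positive kernels gives $T_\nu$ a simple dominant eigenvalue, with positive left and right eigenfunctions. The transpose of $T_\nu^p$, applied to the constant function and evaluated at the unit matrix, is the average in (1). The eigenvalue is thus $e^{L(\nu)}$, and $L$ is analytic. By (10), $\operatorname{Tr}T^p_\nu\sim e^{pL(\nu)}$ is symmetric in the $\nu_i$, and so is $L$.

For $|t|\le1$, the oscillation on the cube lowers the modulus of the kernel by at least a factor $1-C^{-1}|t|^2$. For small $t$ we obtain, with a new constant,
$$\operatorname{Re}L(\nu+it)\le L(\nu)-C^{-1}|t|^2, \tag{13}$$
so $L''$ is positive definite. Symmetry and strict convexity imply that $\partial_iL-\partial_jL$ has the sign of $\nu_i-\nu_j$.

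Next we show that $A_{\sigma,\nu}$ has spectral radius below $e^{L(\nu)}$, unless $\sigma$ is trivial, or $\sigma=\operatorname{sgn}\det$ and $\varsigma=2$. Suppose the radius is at least $e^{L(\nu)}$. Since $A^m_{\sigma,\nu}$ is compact, there is an eigenfunction $\phi$ with eigenvalue $\zeta$, $|\zeta|\ge e^{L(\nu)}$. By (6),
$$e^{mL(\nu)}|\phi|\le|A^m_{\sigma,\nu}\phi|\le T_\nu^m|\phi| .$$
Pairing with the positive left eigenfunction of $T_\nu$ shows that both inequalities are equalities, and hence that $|\phi|>0$. Equality in the triangle inequality forces the unit vector $E=\phi/|\phi|$ to satisfy
$$E(g'^{-1}g)=(\zeta/|\zeta|)^m\,E(g) \tag{14}$$
for almost all $g$ and almost all $g'$ with $f_m(g')>0$.

The left translations which preserve $E$ therefore form a group containing the quotients of a set of positive Haar measure. By Steinhaus' theorem this group is open, so $E(g)$ depends only on the sign of $\det g$. Then $\tau(r)$ fixes $E$ for all triangular $r$ of positive determinant. By (i) this excludes discrete blocks, and it forces $t=0$ and $\epsilon_1=\dots=\epsilon_d$. If all $\epsilon_i=1$, then $E\propto\operatorname{sgn}\det$, and (14) says that the sign of $\det M$ is not random. This proves the claim.

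The gap is uniform. Indeed $\|A^m_{\sigma,\nu}\|$ is square integrable in $\sigma$ by (ii) and uniformly continuous by (iii). It therefore tends to zero when $|t|$ or one of the labels $n$ tends to infinity, uniformly for $\nu$ in a compact set. The remaining parameters range over a compact set, on which norm continuity applies. So for any $\delta>0$ there is $\vartheta<1$ such that, outside the neighbourhoods $|t|<\delta$ of the $\varsigma$ exceptional representations,
$$|\operatorname{Tr}A^p_{\sigma,\nu}|\le\|A^m_{\sigma,\nu}\|^2_{HS}\,\|A_{\sigma,\nu}^{p-2m}\|\le C\,\|A^m_{\sigma,\nu}\|^2_{HS}\;\vartheta^pe^{pL(\nu)} .$$
This bound is integrable in $\sigma$.

For $|t|<\delta$ with $\delta$ small, perturbation of the simple eigenvalue gives $\operatorname{Tr}T^p_{\nu+it}=e^{pL(\nu+it)}+O(\vartheta^pe^{pL(\nu)})$. The leading term has coefficient one because the trace of a rank one projection is one. This is why no eigenfunction appears in (2). If $\varsigma=2$, the second exceptional family makes the same contribution to (11), since its trace and its weight both acquire the sign of $\det M^{(p)}$. Altogether
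$$F_p=\frac{\varsigma}{(4\pi)^d}\int_{|t|<\delta}e^{pL(\nu+it)-(\nu+it)\cdot\ell}\prod_{\text{pairs}}\frac{\cosh y(\frac\pi2-\theta)}{\cosh\frac{\pi y}2}\,dt+O\big(\vartheta^pe^{pL(\nu)-\nu\cdot\ell}\big). \tag{15}$$

Now choose $\nu$ with $\nabla L(\nu)=\ell/p$. It is automatically constant on each conjugate pair, as (11) requires. The product over pairs is $1+O(|t|^2)$ uniformly in the phases. By (13) Laplace's method applies, and the cubic term of $L$ does not contribute at order $p^{-1/2}$ because it is odd. This proves (2).

For arbitrary $\ell$, and $\nu$ in a compact set and constant on the pairs, (15) also gives
$$F_p\le C\,e^{pL(\nu)-\nu\cdot\ell}. \tag{16}$$
In case (Ia) the set $\nabla L(\mathbb R^d)$ is open and convex, and by (16) the density decays faster than any exponential outside its closure. Only the boundary of the range of the LE is thus left out by (2).

To obtain (3), apply (2) to $e^\xi M$, with $\xi$ independent and uniform on $[-1,1]$. This adds $\ln\langle e^{\xi\sum\nu_i}\rangle$ to $L$. The original $L$ does not change when a constant is added to all $\nu_i$, so we may take $\sum\nu_i=0$. The determinant of the new Hessian is then $d^2\langle\xi^2\rangle\det L''_{d-1}$. At $|c_d|=1$ the new density is the old one times $g_p(0)/d$, where $g_p$ is the density of $\xi_1+\dots+\xi_p$. Since $g_p(0)=(2\pi p\langle\xi^2\rangle)^{-1/2}[1+O(1/p)]$, (3) follows. The scalar factor affects neither side of (4).

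To obtain (4) we integrate (9). For ordered roots $V\le Ce^{\eta\cdot\ell}$, and $\eta\cdot\ell=\eta^S\cdot\ell$ on the event considered. Put $\lambda^S=\nabla L(\eta^S)$. Using (16) with $\nu=\eta^S+\delta(\lambda-\lambda^S)/|\lambda-\lambda^S|$ gives
$$F_pV\le C\exp\big[pL(\eta^S)-p\delta|\lambda-\lambda^S|+Cp\delta^2\big].$$
So everything outside a small neighbourhood of $\lambda^S$ is exponentially negligible. Inside it, different blocks have different exponents, and therefore
$$V\sim e^{\eta^S\cdot\ell}\prod_{j\in S}2\sin\theta_j .$$
Since (2) does not depend on the phases, this already gives their law.

The phases integrate to $4^{|S|}$. The number of admissible signs of the real roots, multiplied by $\varsigma$, is $2^{d-2|S|}$, apart from the stated exception. These two factors cancel the $2^{-d}$ in (2). By Laplace's method, what remains is $e^{pL(\eta^S)}$ times the integral, over the subspace $h_j\equiv(\ell_j-\ell_{j+1})/2=0$, of the Gaussian density with mean $p\lambda^S$ and covariance $pL''(\eta^S)$. Because $d\ell_j\,d\ell_{j+1}=2\,du_j\,dh_j$, this integral is the joint density of the $h_j$ at zero. The $h_j$ have variances $p\gamma_j/4$, and by the symmetry of $L$ they are centred and uncorrelated. This proves (4).

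Strict convexity and symmetry show that $L(\eta^S)$ strictly decreases when $S$ is enlarged, starting from $L(\eta)=0$. The probability of a non-real spectrum is therefore asymptotic to $\sum_jP_{\{j\}}$. This gives the rate and the prefactor for the Gaussian, uniform and Laplace entries simulated in [9,10].

For standard Gaussian entries the $R_{ii}$ of one factor are independent chi variables, and
$$e^{L(\nu)}=\prod_i 2^{\nu_i/2}\,\frac{\Gamma\big(\frac{d+1}4+\frac{\nu_i}2\big)}{\Gamma(i/2)}.$$
This shows that the domain $\mathcal D$ in (Ib) cannot be enlarged. For $d=2$, (4) becomes
$$P_{\{1\}}\sim\frac{2}{\sqrt{\pi p\,(\ln\Gamma)''(3/4)}}\left(\frac{\Gamma(3/4)^2}{\sqrt\pi}\right)^p .$$
The base is $0.847\ldots$. Together with the factor $p^{-1/2}$ it accounts for the slowly increasing ratios near $0.82$ reported in [8].

Let us now return to two-dimensional maps with constant Jacobian $D=\det M$. Let $\lambda$ from now on denote the largest LE, and put $\lambda_*=\frac12\ln|D|$ and $x=\lambda-\lambda_*\ge0$. For a unit vector $e$, (1) reduces to the even function
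$$\mathcal L(s)=\lim_{p\to\infty}\frac1p\ln\big\langle|M^{(p)}e|^{s-1}\big\rangle-(s-1)\lambda_* .$$
Define $s$ by $x=\mathcal L'(s)$ and put $J(x)=sx-\mathcal L(s)$. Equation (3) is the density of the normalized trace. For real eigenvalues this trace has modulus $2\cosh px$ if $D^p>0$, and $2\sinh px$ if $D^p<0$. The density of $\lambda$ is consequently
$$\rho_p(\lambda)=\sqrt{\frac{p}{2\pi\mathcal L''(s)}}\;\big(e^{px}\mp e^{-px}\big)\,e^{-pJ(x)}\,\big[1+O(1/p)\big], \tag{17}$$
with the upper sign for $D^p>0$, uniformly for bounded $s$. For $D^p>0$ the normalized traces in $(-2,2)$ add an atom at $\lambda_*$ of weight
$$\sqrt{\frac{2}{\pi p\,\mathcal L''(0)}}\;e^{p\mathcal L(0)}\,\big[1+O(1/p)\big]. \tag{18}$$

Near $s=1$, (17) is the Gaussian maximum. Since $J$ is even, in the window $p^{-1}\ll x\ll p^{-1/2}$ it reduces to $\rho_p\propto e^{p\lambda}$. The exponential tail of the commuting model in [1] thus survives, with the same slope for every ensemble considered here. However, it is cut off at $\lambda_*$, where it ends in the atom (18) unless $D^p<0$. For orientation reversing maps the atom appears only for even $p$.

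It remains to check the hypotheses for the maps of [1]. Two remarks suffice.

First, (Ia) holds as soon as some compactly supported $f_N$ lies in $L^r$ with $r>1$. Young's inequality then makes a convolution power bounded.

Second, for $d=2$ and given (Ia), condition (II) holds as soon as some product has non-real eigenvalues with positive probability. Indeed, infinitely many powers of such a matrix again have non-real eigenvalues, and $f_N$ is continuous for $N\ge2m$. So some continuous $f_N$ is positive on an open set of such matrices. This set contains a matrix with a rational rotation angle, and a power of that matrix is a positive scalar.

The Hénon stability matrix is, up to a constant conjugation,
$$M(v)=\begin{pmatrix}v&b\\1&0\end{pmatrix},$$
where $v$ is $-2a$ times the first coordinate. Let $v$ have a compactly supported density $\tilde\rho\in L^r$, $r>1$, which is positive near zero. This includes the uniform ensemble of [1], and the bootstrap ensemble whenever the marginal of the invariant measure has these properties.

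The product $g=M(v_3)M(v_2)M(v_1)$ has
$$g_{22}=bv_2,\qquad g_{21}=v_1v_2+b,\qquad g_{12}=b(v_2v_3+b).$$
The Haar measure is $dg_{12}\,dg_{21}\,dg_{22}/|g_{22}|$, so $f_3\propto\tilde\rho(v_1)\tilde\rho(v_2)\tilde\rho(v_3)/|v_2|$. By Hölder's inequality this lies in $L^{r'}$ for some $r'>1$. A product of two factors has non-real eigenvalues when $v_1v_2$ is small and of sign opposite to $b$. Hence (17) and (18) apply.

For the Ikeda map $z\mapsto1+az\exp[\,i(0.4-b/(1+|z|^2))]$ with $b=6$, let $z$ have a bounded density on a box around the origin, positive in its interior. Then $D=a^2$. The matrix $M(0)/a$ is a rotation by an angle which is not a multiple of $\pi/2$, and $M(z)$ is not conformal for $z\ne0$. Conjugation by $M(0)$ preserves only two nontrivial subspaces of the traceless matrices, the symmetric and the antisymmetric ones, and conjugation by $M(z)$ preserves neither.

Choose a number of factors and a point at which the product map has maximal rank. Appending further factors cannot raise the rank. So the image of the differential, translated to the unit matrix, contains all matrices $M(z)^{-1}dM(z)$ and their repeated conjugates by the inverse stability matrices. These span a nonzero invariant subspace, and the rank is therefore three. An analytic map of generically full rank sends a bounded, compactly supported density to a density in $L^r$ for some $r>1$ [16]. This gives (Ia), and the non-real eigenvalues of $M(0)$ give (II).

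The algebraic edge lies at the boundary of the range covered by (17), but for the Hénon matrices it can be found directly at fixed $p\ge2$. Let $b>0$ and $v\in[R_1,R_2]$ with $|R_1|<R_2$, and let $\tilde\rho$ be continuous and positive at $R_2$. (Reversing the sign of $v$ does not change $\lambda$.) By the monotonicity of the Perron eigenvalue, the maximum
$$\lambda_{\max}=\ln\tfrac12\Big(R_2+\sqrt{R_2^2+4b}\Big)$$
is attained only when all $v_i=R_2$. By cyclic symmetry, all derivatives $\partial(p\lambda)/\partial v_i$ at this point equal $(R_2^2+4b)^{-1/2}$. The nearby level sets are thus asymptotically simplices, and as $\lambda\uparrow\lambda_{\max}$
$$\rho_p(\lambda)\sim\frac{p^p}{(p-1)!}\Big(\tilde\rho(R_2)\sqrt{R_2^2+4b}\Big)^p(\lambda_{\max}-\lambda)^{p-1}. \tag{19}$$

In summary, the eigenvalue density of a random matrix product is given exactly by the trace formula (11). Its asymptotic form (2), amplitude included, is determined by the generalized LE alone, in every dimension and for real and complex spectra alike. This establishes the three regions proposed in [1] for the non-commuting Hénon matrices, and the first two for the Ikeda matrices. It also corrects the left tail by a cutoff and an atom. We have not treated the crossover between (17) and (19), nor ensembles with an invariant cone, which violate (II). Our results concern independent factors and make no claim about the correlated matrices along deterministic trajectories or periodic orbits.

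---

[1] F. K. Diakonos, D. Pingel and P. Schmelcher, Phys. Rev. E **62**, 4413 (2000).

[2] C. Sert, Ann. Probab. **47**, 1335 (2019).

[3] H. Xiao, I. Grama and Q. Liu, arXiv:2010.00553.

[4] I. Grama, J.-F. Quint and H. Xiao, arXiv:2607.19873; P. G. Barrientos and D. Malicet, arXiv:2610.12678.

[5] Y. Benoist and J.-F. Quint, *Random Walks on Reductive Groups* (Springer, 2016); R. Aoun, Proc. Amer. Math. Soc. **149**, 859 (2021).

[6] A. Boulanger, P. Mathieu, C. Sert and A. Sisto, Ann. Sci. Éc. Norm. Supér. **56**, 885 (2023).

[7] G. Akemann, Z. Burda and M. Kieburg, J. Phys. A **47**, 395202 (2014); P. J. Forrester and J. R. Ipsen, arXiv:1608.04097; N. K. Reddy, arXiv:1601.02888.

[8] P. J. Forrester, J. Phys. A **47**, 065202 (2014).

[9] A. Lakshminarayan, J. Phys. A **46**, 152003 (2013).

[10] S. Hameed, K. Jain and A. Lakshminarayan, arXiv:1504.06256.

[11] V. N. Tutubalin, Theory Probab. Appl. **10**, 15 (1965); P. Bougerol, Ann. Sci. Éc. Norm. Supér. **14**, 403 (1981).

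[12] J. Vanneste, Phys. Rev. E **81**, 036701 (2010); A. Comtet, C. Texier and Y. Tourigny, arXiv:1911.00117; C. Monthus, arXiv:2010.14994.

[13] P. J. Sally and G. Warner, Acta Math. **131**, 1 (1973); R. A. Herb, Trans. Amer. Math. Soc. **277**, 241 (1983).

[14] C. Herz, C. R. Acad. Sci. Paris A **271**, 163 (1970).

[15] A. W. Knapp, *Representation Theory of Semisimple Groups* (Princeton University Press, 1986), Chaps. II, VII and IX–XI.

[16] I. Glazer, Y. I. Hendel and S. Sodin, arXiv:2202.12446.
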